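\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Even period lengths for Browkin continued fractions]{Geometric Sums and Even Period Lengths for Browkin $p$-Adic Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Browkin's algorithm attaches a continued fraction to every $p$--adic number, and a basic question is which period lengths occur for square roots of integers. Barbero, Murru and Urani recently proved a conjecture of Capuano, Murru and Terracini: a finite Browkin continued fraction with a suitable first term can always be made \emph{nice} by appending one partial quotient. It follows that every even period length occurs infinitely often, apart from length $2$ when $p=3$. Their proof uses Dirichlet's theorem on primes in arithmetic progressions, the lifting-the-exponent lemma and the equidistribution of the multiples of an irrational number. In this paper, we give a short proof of the full theorem that uses none of these tools. The new partial quotient is written down by means of a finite geometric sum.
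\end{abstract}

\maketitle

\section{Introduction}

The field $\mathbb Q_p$ has no canonical floor function, and so it carries several continued fraction algorithms, notably those of Schneider \cite{Sch}, Ruban \cite{Ruban} and Browkin \cite{Bro}. An account of the subject can be found in \cite{Romeo}. Browkin's algorithm terminates exactly on the rational numbers, but its periodic expansions are much less well understood.

The study of the period of $\sqrt D\in\mathbb Q_p$, for a non-square integer $D$, goes back to Bedocchi \cite{Bed1,Bed2,Bed3}. He showed that each odd period length occurs for at most finitely many $D$, whereas length $2$ occurs infinitely often if $p>3$. Capuano, Murru and Terracini \cite{CMT} defined nice continued fractions and showed that each one of length $t$ yields infinitely many square roots of integers with period length $2t$. They obtained in this way the period lengths $2^s$, and conjectured that nice continued fractions of any length $t\geq 2$ can be found by choosing only the last partial quotient.

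This conjecture was proved by Barbero, Murru and Urani \cite[Section 3]{BMU}, and theirs is the only earlier proof that we know of. They make the numerator of the last convergent equal to $\pm r^e/p^k$, with $r$ prime. Dirichlet's theorem supplies $r$ in the right residue class, the lifting-the-exponent lemma controls the powers of $p$ modulo $r^{2e}$, and an equidistribution argument provides exponents $e$ and $k$, in suitable arithmetic progressions, for which $r^e/p^k$ has the right real size.

In this paper, we prove the same theorem by taking that numerator to be a multiple of a geometric sum $1+g+\dots+g^{n-1}$, where $g$ is a negative power of $p$. The three tools above are replaced by three evident properties of the sum: it is congruent to $n$ modulo $g-1$, it equals $(g^n-1)/(g-1)$, and it is close to $1$ in $\mathbb R$. Nothing deeper than the Chinese remainder theorem is needed. We keep two ideas from \cite{BMU}, namely the choice of the integer $q$ that witnesses niceness and the use of the congruence $(1+x)^n\equiv 1+nx \pmod{x^2}$.

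Section \ref{sec:pre} contains the definitions and the standard facts that we use. The new proof is in Section \ref{sec:nice}. In Section \ref{sec:roots} we deduce the result on period lengths, including a proof of the step due to \cite{CMT}, and we check that the exception for $p=3$ is necessary. Section \ref{sec:comp} works out an example.

\section{Preliminaries and notation}\label{sec:pre}

Throughout, $p$ is an odd prime, $v_p$ and $|\cdot|_p$ are the $p$--adic valuation and norm, and $|\cdot|$ is the real absolute value. We work in the principal ideal domain $R:=\mathbb Z[\frac1p]$. It is dense in $\mathbb R$, it satisfies $R\cap\mathbb Z_p=\mathbb Z$, and its units are the numbers $\pm p^k$ with $k\in\mathbb Z$. Unless stated otherwise, \emph{divisibility, coprimality and congruences are understood in $R$}, and powers of $p$ may have negative exponent. For $0\ne x\in R$, put $\tilde x:=xp^{-v_p(x)}\in\mathbb Z$. Then $R/xR=\mathbb Z/\tilde x\mathbb Z$, and $p$ is a unit of this finite ring.

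Let $\mathcal Y:=R\cap(-\frac p2,\frac p2)$. For $\alpha\in\mathbb Q_p$, let $s(\alpha)$ be the unique element of $\mathcal Y$ with $|\alpha-s(\alpha)|_p<1$. The Browkin expansion $[a_0,a_1,\ldots]$ of $\alpha_0\in\mathbb Q_p$ is defined by
\[
a_n=s(\alpha_n),\qquad \alpha_{n+1}=\frac1{\alpha_n-a_n},
\]
and it stops if $\alpha_n=a_n$. The period length of an eventually periodic expansion always means the least one. The convergents $A_n/B_n$ are given by $A_{-1}=1$, $B_{-1}=0$ and
\begin{equation}\label{eq:matrix}
\begin{pmatrix}A_n&A_{n-1}\\B_n&B_{n-1}\end{pmatrix}
=\begin{pmatrix}a_0&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}\qquad(n\ge0).
\end{equation}
In particular, $A_n=a_nA_{n-1}+A_{n-2}$ for $n\geq1$, and taking determinants gives
\begin{equation}\label{eq:det}
A_{n-1}B_n-B_{n-1}A_n=(-1)^n\qquad(n\ge0).
\end{equation}

We need the following standard facts about the algorithm (see \cite{Bro} and \cite[Sections 2 and 3]{CMT}).

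\begin{Proposition}\label{prop:basic}
Let $a_0,a_1,\ldots$ be a finite or infinite sequence in $\mathcal Y$ with $|a_n|_p>1$ for $n\geq1$.
\begin{enumerate}
\item The continued fraction $[a_0,a_1,\ldots]$ converges in $\mathbb Q_p$ and is the Browkin expansion of its value.
\item This value is rational if and only if the sequence is finite.
\item If $a_0\neq0$, then $|A_n|_p=|a_0\cdots a_n|_p$ and $|B_n|_p=|a_1\cdots a_n|_p$ for $n\geq0$. In particular, $A_n$ and $B_n$ are non-zero.
\end{enumerate}
\end{Proposition}

\begin{Definition}[\cite{CMT}, Definition 5.2]\label{def:nice}
We call a Browkin continued fraction $[a_0,\ldots,a_{t-1}]$ \emph{nice} when the following three conditions hold:
\begin{itemize}
\item[(a)] $|a_0|_p>1$ and $|a_0|<p/4$;
\item[(b)] $|A_{t-1}/A_{t-2}|>4/p$;
\item[(c)] some integer $q$, with $\tilde B_{t-1}\mid q\mid\tilde B_{t-1}^2$ in $\mathbb Z$, is congruent to a power of $p$ modulo $\tilde A_{t-1}^2$.
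\end{itemize}
\end{Definition}

Conjecture 5.8 of \cite{CMT} asserts that a Browkin continued fraction with positive partial quotients that satisfies (a) becomes nice after a suitable partial quotient is appended. Conjecture 5.9 is the special case $[1/p,\ldots,1/p]$, and Conjecture 5.7 asks for a nice continued fraction of each length $t\geq1$, provided that $(p,t)\neq(3,1)$. As in \cite{BMU}, we will not need the positivity assumption.

\section{Nice sequences from geometric sums}\label{sec:nice}

We first construct the number that will serve as the last numerator $A_{t-1}$.

\begin{Lemma}\label{lemma:sum}
Let $r,N\in R$ be coprime, with $N\neq0$, and let $I\subseteq\mathbb R$ be a non-empty open set. There are elements $X\in R\cap I$, with $|X|_p$ arbitrarily large, such that
\begin{itemize}
\item[(i)] $X\equiv r\pmod N$;
\item[(ii)] every element of $1+XR$ is congruent to a power of $p$ modulo $X^2$.
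\end{itemize}
\end{Lemma}

\begin{proof}
Since $R$ is dense in $\mathbb R$, the set $I$ contains the reciprocal of a non-zero element of $R$. Write this reciprocal as $u/j$, with $u$ a unit of $R$ and $j$ a positive integer. Let $g:=p^{-h}$, where $h$ is a large positive multiple of the order of $p$ modulo $j^2N$. Then
\[
g-1=jm,\qquad\text{where } 0\neq m\in R \text{ and } jN\mid m.
\]
Choose an integer $M\geq2$, coprime to $m$, with $uM\equiv r\pmod N$. This is possible by the Chinese remainder theorem: require also that $M\equiv1$ modulo each prime of $R$ that divides $m$ but not $N$. Define
\begin{equation}\label{eq:X}
X:=\frac uj\left(1+g+g^2+\dots+g^{jM-1}\right).
\end{equation}

The sum in \eqref{eq:X} is congruent to $jM$ modulo $jm$. Hence $X\in R$ and $X\equiv uM\pmod m$. This proves (i), and shows that $X$ is coprime to $m$, and so also to its divisor $j$.

Next, multiplying \eqref{eq:X} by $g-1$ gives $g^{jM}=1+wX$, where $w:=j^2m/u$ is coprime to $X$. Therefore
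\[
g^{jMn}\equiv1+nwX\pmod{X^2}\qquad(n=0,1,2,\ldots),
\]
and $nw$ runs through all residue classes modulo $X$. This proves (ii).

Finally, whatever the value of $M$, the sum in \eqref{eq:X} lies between $1$ and $1/(1-g)$ and has $p$--adic norm $p^{h(jM-1)}\geq p^h$. As $h\to\infty$, we thus have $|X|_p\to\infty$, while $X$ tends in $\mathbb R$ to $u/j\in I$.
\end{proof}

We can now prove the theorem of Barbero, Murru and Urani.

\begin{Theorem}\label{thm:main}
Let $t\geq2$, and let $[a_0,\ldots,a_{t-2}]$ be a Browkin continued fraction with $|a_0|_p>1$ and $|a_0|<p/4$. Then $[a_0,\ldots,a_{t-2},a_{t-1}]$ is a nice Browkin continued fraction for infinitely many $a_{t-1}$.
\end{Theorem}

\begin{proof}
Write $A:=A_{t-2}$, $B:=B_{t-2}$, $A':=A_{t-3}$ and $\varepsilon:=(-1)^{t-1}$. By \eqref{eq:det}, we have $BA'\equiv-\varepsilon\pmod A$, so $B$ is invertible modulo $A^2$. The open set
\[
I:=\left\{x\in\mathbb R:\ |x-A'|<\tfrac p2|A|,\quad |x|>\tfrac4p|A|\right\}
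\]
is non-empty, because an interval of length $8|A|/p$ cannot cover one of length $p|A|$. Apply Lemma \ref{lemma:sum}, with $N=A^2$, to obtain $X\in R\cap I$ satisfying (ii) and
\begin{equation}\label{eq:cong}
BX\equiv-\varepsilon\pmod{A^2}.
\end{equation}
Then $X\equiv A'\pmod A$, so that
\[
a_{t-1}:=\frac{X-A'}{A}\in R,\qquad A_{t-1}=X.
\]
Since $|X|_p$ can be arbitrarily large, we obtain infinitely many such $a_{t-1}$ with $|a_{t-1}|_p>1$. The condition $X\in I$ says precisely that $|a_{t-1}|<p/2$ and that (b) holds.

For (c), we follow \cite{BMU} and take $q:=\varepsilon\tilde A\tilde B_{t-1}$. By \eqref{eq:det},
\[
\varepsilon AB_{t-1}=1+\varepsilon BX.
\]
The right-hand side is divisible by $A^2$ by \eqref{eq:cong}. Hence $A\mid B_{t-1}$, which gives $\tilde B_{t-1}\mid q\mid\tilde B_{t-1}^2$ in $\mathbb Z$. By (ii), the right-hand side is also congruent to a power of $p$ modulo $X^2$. The same is true of $q$, which is the left-hand side times a power of $p$.
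\end{proof}

The theorem applies to $[1/p,\ldots,1/p]$ for every odd $p$, so there are nice continued fractions of every length $t\geq2$. For $t=1$ and $p\geq5$, the continued fraction $[1+1/p]$ is nice, with $q=1$. This establishes all three conjectures recalled in Section \ref{sec:pre}.

\section{Square roots with prescribed period length}\label{sec:roots}

The passage from nice continued fractions to square roots is \cite[Theorem 5.6]{CMT}, and the matrix factorization used below also comes from \cite[Section 5]{CMT}. We include a proof to keep the paper self-contained.

\begin{Proposition}[\cite{CMT}]\label{prop:roots}
Let $[a_0,\ldots,a_{t-1}]$ be nice. For infinitely many $a_t$, the continued fraction
\begin{equation}\label{eq:beta}
\beta=[0,a_0,\overline{a_1,\ldots,a_{t-1},a_t,a_{t-1},\ldots,a_1,2a_0}]
\end{equation}
is a Browkin expansion of period length $2t$, and $\beta^2$ is a non-square integer.
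\end{Proposition}

\begin{proof}
Put
\[
P=\begin{pmatrix}X&A\\Y&B\end{pmatrix}:=\begin{pmatrix}A_{t-1}&A_{t-2}\\B_{t-1}&B_{t-2}\end{pmatrix},
\qquad \varepsilon:=AY-BX=\pm1.
\]
Let $q$ be as in (c). There are arbitrarily large $n$ with $p^n\equiv q\pmod{X^2}$. For such an $n$, set $Z:=\varepsilon q/(p^nY)$. Condition (c) gives
\begin{equation}\label{eq:Z}
Z\in R,\qquad Z\mid Y,\qquad YZ\equiv\varepsilon\pmod{X^2}.
\end{equation}
Since also $YA\equiv\varepsilon\pmod X$, we have $Z\equiv A\pmod X$, and we define
\[
a_t:=\frac{2(Z-A)}{X}\in R.
\]
As $n\to\infty$, we have $|a_t|_p\to\infty$, while $a_t$ tends in $\mathbb R$ to $-2A/X$, which lies in $(-\frac p2,\frac p2)$ by (b). Moreover, $2a_0\in\mathcal Y$ and $|2a_0|_p>1$ by (a). So, for large $n$, Proposition \ref{prop:basic} shows that \eqref{eq:beta} is the Browkin expansion of an irrational number $\beta\in p\mathbb Z_p$. For large $n$, the term $a_t$ also occurs only once in the repeating block, so the period length is exactly $2t$.

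The tail of \eqref{eq:beta} that starts at the term $2a_0$ equals $a_0+1/\beta$. Hence, by \eqref{eq:matrix},
\[
\frac1\beta=[a_0,\ldots,a_{t-1},a_t,a_{t-1},\ldots,a_0,\beta]=\frac{Q_{11}\beta+Q_{12}}{Q_{21}\beta+Q_{22}},
\qquad Q:=P\begin{pmatrix}a_t&1\\1&0\end{pmatrix}P^{T}.
\]
As $Q$ is symmetric, it follows that
\[
\beta^2=\frac{Q_{22}}{Q_{11}}=\frac{Y(a_tY+2B)}{X(a_tX+2A)}=\frac YZ\cdot\frac{YZ-\varepsilon}{X^2}.
\]
This belongs to $R$ by \eqref{eq:Z}, and therefore to $R\cap\mathbb Z_p=\mathbb Z$.
\end{proof}

Different values of $a_t$ give different numbers $\beta$. Together with Section \ref{sec:nice}, this proves the following.

\begin{Corollary}\label{cor:periods}
Let $p$ be an odd prime and $t\geq1$, with $(p,t)\neq(3,1)$. For infinitely many non-square integers $D$, the number $\sqrt D$ lies in $\mathbb Q_p$ and has a periodic Browkin expansion of period length $2t$.
\end{Corollary}

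\begin{Remark}
The pair $(3,1)$ is not covered by the argument of \cite{BMU} either, and it has to be excluded: no square root of an integer has period length $2$ in $\mathbb Q_3$.

Indeed, a periodic square root of an integer has preperiod of length $2$ (a result of Bedocchi; see \cite[Section 5]{CMT}). So suppose that $\sqrt D=[a_0,a_1,\overline{a_2,a_3}]$ in $\mathbb Q_3$. After changing the sign of the root, we may assume that $a_0\in\{0,1\}$. We have $\alpha_3^2-a_3\alpha_3=a_3/a_2$ and $\alpha_1-a_1=\alpha_3-a_3$, so the trace of $\alpha_1$ is $T=2a_1-a_3$.

If $a_0=0$, then $T=0$, so $a_3=2a_1$ and $1/D=\alpha_1^2=a_1^2+2a_1/a_2$. Thus $w:=a_1a_2+2$ satisfies $w-2=Da_1^2w$, and $w$ divides $2$ in $R$. As $|w|_3\geq9$, this forces $|w|\leq2/9$. But $|a_1|<3/4$ and $|a_2|<3/2$ give $w>7/8$, a contradiction.

If $a_0=1$, then $D-1\in3\mathbb Z$ and $T=2/(D-1)$, so $|T|\leq2/3$. Since $\alpha_1-T=1/(\sqrt D+1)\in-1+3\mathbb Z_3$, the element $z:=a_1-T$ of $R$ lies in $-1+3\mathbb Z$. Now $|T+2z|=|a_3|<3/2$ forces $z=-1$ and $T>1/2$. Hence $D=4$, which is a square.
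\end{Remark}

\section{A computational example}\label{sec:comp}

Take $p=7$ and the continued fraction $[\frac17,\frac17]$, which is the example considered in \cite[Section 5.1]{BMU}. In the notation of Theorem \ref{thm:main}, we have $A=\frac{50}{49}$, $A'=B=\frac17$ and $\varepsilon=1$. The requirements on $X$ are (ii) and
\[
X\equiv-7\pmod{2500},\qquad \left|X-\tfrac17\right|<\tfrac{25}7,\qquad |X|>\tfrac{200}{343}.
\]
Since $-1$ satisfies both inequalities and $7^{100}\equiv1\pmod{2500}$, we can take $u=-1$, $j=1$, $h=100$ and $M=7$ in \eqref{eq:X}. It follows that $[\frac17,\frac17,a_2]$ is nice for
\[
a_2=-\frac{49}{50}\left(\frac17+\sum_{i=0}^{6}7^{-100i}\right)\approx-1.12.
\]
This partial quotient has denominator $7^{598}$, against $7^{364600}$ for the one reported from the algorithm of \cite{BMU}. Neither is close to the smallest possible, since it is observed in \cite{BMU} that $a_2=\frac{11}7$ also works.

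\end{document}
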